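\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Chemoattraction can speed up spatial spreading: a sharp condition for a parabolic-parabolic chemotaxis model with logistic source in periodic habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spatial spreading in the chemotaxis model
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-bu),\quad x\in\R^N,\\
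v_t=\Delta v-\lambda v+\mu u,\quad x\in\R^N,
\end{cases}
$$
where $\chi,b,\lambda,\mu$ are positive constants and the habitat $a$ is periodic. For constant $a>0$ and $b>\frac{N\mu\chi}{4}$, Shen and Xue proved that solutions spread at the speed of the Fisher-KPP equation. Under the same condition on $b$, we show that this remains true in every habitat with $a\ge-2\lambda$, and that the number $2\lambda$ is optimal. Given $A>2\lambda$, $0<c_1<c_2$ and any $\chi>0$, however small, there is a habitat with $a\ge -A$ in which the Fisher-KPP speed is at most $c_1$, while every nontrivial solution of the chemotaxis model spreads at speed at least $c_2$. Stronger attraction increases the speed by an arbitrarily large factor also in habitats with $a>0$ everywhere (if $N=2$ and $\chi\mu/b$ is large), and in time independent habitats (if $N\le2$ and $\chi\mu>2b$).
\end{abstract}

\section{Introduction and the statements of the main results}

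Many cells and organisms release a chemical substance and move up its gradient. Since the work of Keller and Segel \cite{KS}, this behavior has been a standard explanation of aggregation. The present paper is about its effect on the invasion of an empty habitat. We consider
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-bu),\quad x\in\R^N,\\
v_t=\Delta v-\lambda v+\mu u,\quad x\in\R^N.
\end{cases}
\end{equation}
Here $u$ is the density of the species, $v$ is the concentration of the chemical, and $\chi,b,\lambda,\mu$ are positive constants. The growth rate $a$ is negative where deaths exceed births. For $\chi=0$ the first equation is the Fisher-KPP equation
\begin{equation}\label{kpp}
u_t=\Delta u+u(a(x,t)-bu),\quad x\in\R^N,
\end{equation}
whose spreading speed is $2\sqrt a$ when $a$ is a positive constant.

Salako, Shen and Xue \cite{SSX} asked whether chemotaxis can speed up or slow down the spreading in \eqref{kpp}; see also \cite{Sh}. For constant $a$ they showed that it does neither in the parabolic-elliptic version of \eqref{main}, if $b$ is large enough relative to $\chi\mu$. Shen and Xue \cite{SX} reached the same conclusion for \eqref{main} when $b>\frac{N\mu\chi}{4}$. Traveling waves for attractive chemotaxis were constructed in \cite{HR,NPR}. For parabolic-elliptic models, space-time dependent logistic sources were studied in \cite{SS}, and shifting habitats in \cite{SX2,Vo,XZ}. An increase of the speed has been proved for \emph{repulsive} chemotaxis \cite{GHT,He}. For attraction one expects no increase, since the chemical accumulates behind the front and pulls the population back. To our knowledge, no example of an increase was known for \eqref{main}.

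We prove that attraction can increase the speed. We also find the exact level of mortality beyond which arbitrarily weak attraction can do so.

We first fix some notation. A \emph{habitat} is a smooth function $a$ on $\R^N\times\R$ which is periodic in each variable. The average of a periodic function is denoted by $\av{\cdot}$, and $B_r(x)$ is the open ball of center $x$ and radius $r$. For $k\in\R^N$, let $\Lambda(k)=\Lambda(k;a)$ be the unique number for which $U_t=\Delta U+aU$ has a solution
$$
U_k=e^{\Lambda(k)t-k\cdot x}\varphi_k(x,t)
$$
with $\varphi_k$ positive and periodic. The function $\Lambda$ is convex (see \cite{Na}). Since the eigenvalue is simple, $\Lambda$ and the normalized $\varphi_k$ are smooth in $k$. Dividing the equation by $U_k$ and averaging, we get
\begin{equation}\label{mean}
\Lambda(k)\ge|k|^2+\av a .
\end{equation}
The \emph{Fisher-KPP spreading set} is the open convex set
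$$
\cW(a)=\{c\in\R^N\,|\, k\cdot c<\Lambda(k;a)\ \text{ for all } k\in\R^N\}.
$$
If $\Lambda(0)>0$, it contains $\nabla\Lambda(0)$, and solutions of \eqref{kpp} with nontrivial compactly supported data asymptotically fill the region $t\cW(a)$ (see \cite{BHN,We}). If $\Lambda(0)<0$, all bounded nonnegative solutions of \eqref{kpp} tend to zero. For constant $a>0$, $\cW(a)=B_{2\sqrt a}(0)$.

Initial functions $u_0,v_0$ are always nonnegative, with $u_0$, $v_0$ and $\nabla v_0$ bounded and uniformly continuous. A solution is \emph{nontrivial} if $u_0\not\equiv0$. Throughout the paper we assume
\begin{equation}\label{H}
b>\frac{N\mu\chi}{4}\qquad\text{or}\qquad N\le2,
\end{equation}
so that all solutions are global and bounded (Lemma \ref{bounds}).

The first theorem gives conditions under which chemotaxis has no effect on spreading.

\begin{tm}\label{thm-kpp}
Let $a$ be a habitat.
\begin{itemize}
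\item[(1)] For every nontrivial solution of \eqref{main} and every compact set $E\subset\cW(a)$,
$$
\liminf_{t\to\infty}\inf_{x\in tE}u(x,t)>0.
$$
\item[(2)] Suppose that $b>\frac{N\mu\chi}{4}$ and $a\ge-2\lambda$, and let $u_0,v_0$ be compactly supported. If $\Lambda(0)>0$, then for every closed set $E$ disjoint from $\overline{\cW(a)}$,
$$
\lim_{t\to\infty}\sup_{x\in tE}u(x,t)=0 .
$$
If $\Lambda(0)<0$, then $\|u(\cdot,t)\|_\infty\to0$.
\end{itemize}
\end{tm}

Our main result says that the constant $2\lambda$ is optimal for every value of $\chi$.

\begin{tm}\label{thm-sharp}
Let $\chi,b,\lambda,\mu$ be any positive constants satisfying \eqref{H}, and let $A>2\lambda$.
\begin{itemize}
\item[(1)] For any $0<c_1<c_2$ there is a habitat $a\ge-A$ such that $0\in\cW(a)\subset B_{c_1}(0)$, while every nontrivial solution of \eqref{main} satisfies
\begin{equation}\label{fast}
\liminf_{t\to\infty}\inf_{|x|\le c_2t}u(x,t)>0 .
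\end{equation}
\item[(2)] There is a habitat $a\ge-A$ with $\Lambda(0;a)<0$ in which some solution of \eqref{main} with compactly supported data satisfies $\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty>0$.
\end{itemize}
\end{tm}

The condition on $b$ in Theorem \ref{thm-kpp} (2) cannot be dropped either, even if the growth rate is positive everywhere.

\begin{tm}\label{thm-pos}
Let $N=2$. There is an absolute constant $K_*$ such that, if $\chi\mu>K_*b$, the following holds for some $c_2>0$. For every $c_1>0$ there is a habitat $a>0$ such that $0\in\cW(a)\subset B_{c_1}(0)$, while every nontrivial solution of \eqref{main} satisfies \eqref{fast}.
\end{tm}

Theorem \ref{thm-sharp} rests on a criterion which can be tested in a given habitat. We call a habitat $a_0$ \emph{critical} if $\Lambda(0;a_0)=0$. In that case there are positive periodic functions $\varphi,\psi,V$ with
$$
\varphi_t=\Delta\varphi+a_0\varphi,\qquad -\psi_t=\Delta\psi+a_0\psi,\qquad V_t=\Delta V-\lambda V+\mu\varphi,\qquad \av{\varphi\psi}=1,
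$$
and we put
\begin{equation}\label{beta}
Q=-b\varphi-\frac\chi2(V_t+\Delta V),\qquad \beta=\av{\varphi\psi Q},\qquad c_*=\nabla_k\Lambda(0;a_0).
\end{equation}

\begin{tm}\label{thm-crit}
Let $a_0$ be a critical habitat whose spatial average exceeds $-\lambda$ at every time, and suppose that $\beta>0$. Then there are $c_0,\ep_0,C>0$ such that the following hold for $a=a_0+\ep$.
\begin{itemize}
\item[(1)] If $0<\ep\le\ep_0$, then $\cW(a)\subset B_{C\sqrt\ep}(c_*)$, while every nontrivial solution of \eqref{main} satisfies
\begin{equation}\label{cone}
\liminf_{t\to\infty}\inf_{|x-c_*t|\le c_0t}u(x,t)>0 .
\end{equation}
\item[(2)] If $-\ep_0\le\ep\le0$, then \eqref{cone} holds for some solution with compactly supported data.
\end{itemize}
\end{tm}

\begin{coro}\label{cor-static}
Let $N\le2$, and let $a_0=a_0(x)$ be a nonconstant critical habitat with $\av{a_0}>-\lambda$. Then
$$
\omega:=\frac{\av{\varphi^2\,\lambda(\lambda-\Delta)^{-1}\varphi}}{\av{\varphi^3}}\in(0,1),
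$$
and the conclusions of Theorem \ref{thm-crit} hold with $c_*=0$ whenever $(1-\omega)\chi\mu>2b$. A habitat satisfying all of these conditions exists if and only if $\chi\mu>2b$.
\end{coro}

Some comments on these results are in order.

\begin{rk}
\begin{itemize}
\item[(1)] The factor $2$ in $2\lambda$ has a simple heuristic explanation. Suppose that a colony of density one dies at rate $A$, and that a sparse group of density $\rho$ passes by at time $t$. The remaining chemical gives the group a relative gain of order $e^{-\lambda t}$. Competition costs it $\rho+e^{-At}/\rho$, the second term being the share of its members that descend from the crowded colony. The least cost is of order $e^{-At/2}$, and the gain wins exactly when $A>2\lambda$.

\item[(2)] Theorem \ref{thm-kpp} is the easy part of the paper. Its upper bound uses the function $u+\frac{\chi}{2\mu}|\nabla v|^2$ as in \cite{SX,Wi}. Lemma \ref{small} is akin to the Harnack inequality in \cite{BHR}, and Lemma \ref{corr} is the classical two-scale expansion \cite{BLP}. The idea that aggregative movement may produce an Allee effect appears, for a scalar equation on a bounded domain, in \cite{CC}. The main new ingredients are a comparison lemma for small populations (Lemma \ref{touch}), which substitutes for the comparison principle that \eqref{main} lacks, and the habitats constructed in section 4.

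\item[(3)] For constant $a$ and large $\chi\mu/b$, this paper gives only the lower bound of Theorem \ref{thm-kpp} (1), in dimensions $N\le 2$. We do not decide whether the speed equals $2\sqrt a$ in that case.
\end{itemize}
\end{rk}

Theorem \ref{thm-kpp} is proved in section 2. Section 3 contains the comparison lemma and the proofs of Theorem \ref{thm-crit} and Corollary \ref{cor-static}. Theorems \ref{thm-sharp} and \ref{thm-pos} are proved in section 4.

\section{Spreading at the Fisher-KPP speed}

We collect some general estimates in subsection 2.1 and prove Theorem \ref{thm-kpp} in subsection 2.2.

\subsection{Preliminary lemmas}

In the first three lemmas, $a$ is smooth but need not be periodic. A solution of \eqref{main} is called \emph{$M$-bounded} on a time interval $I$ if $u>0$, $v\ge0$, $|a|\le M$, and the norms of $u$ and $v$ in $C^{5/2,5/4}(\R^N\times I)$ are at most $M$.

\begin{lem}\label{bounds}
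For every $M_0$ there is $M$ such that, if $\|a\|_{C^1}\le M_0$, every nontrivial solution of \eqref{main} is global, bounded, and $M$-bounded on some interval $[T_0,\infty)$. The time $T_0$ depends only on $M_0$ and on a bound for $u_0$, $v_0$, $\nabla v_0$.
\end{lem}

\begin{proof}
The usual contraction argument gives a unique local solution, which continues as long as $u$ stays bounded. It suffices to bound $u$, with a bound independent of the data for large $t$. Then $v$ and $\nabla v$ are bounded by Duhamel's formula, and the H\"older and Schauder estimates give the rest.

Let $w=u+\frac{\chi}{2\mu}|\nabla v|^2$. A direct computation gives
\begin{equation}\label{w}
w_t-\Delta w=aw-(a+2\lambda)\frac{\chi}{2\mu}|\nabla v|^2-\Big(b-\frac{N\mu\chi}{4}\Big)u^2-\frac\chi\mu\Big|D^2v+\frac\mu2uI\Big|^2 .
\end{equation}
If $b>\frac{N\mu\chi}{4}$, the right side is at most $C-2\lambda w$, and we are done.

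Now let $N=2$, which includes the case $N=1$. We localize the classical estimates (cf. \cite{OTYM}). Let $\rho=e^{-\sigma\sqrt{1+|x-x_0|^2}}$. For small $\sigma>0$,
\begin{align*}
\frac d{dt}\int\rho u&\le C\int\rho u+\chi\sigma\int\rho u|\nabla v|-b\int\rho u^2,\\
\frac d{dt}\int\rho|\nabla v|^2&\le-\int\rho|D^2v|^2-\lambda\int\rho|\nabla v|^2+3\mu^2\int\rho u^2 .
\end{align*}
Add $b/(6\mu^2)$ times the second inequality to the first, and fix $\sigma$ small. With the Gagliardo-Nirenberg inequality, we obtain
$$
\int_t^{t+1}\!\!\int_{B_2(x_0)}\big(u^2+|D^2v|^2+|\nabla v|^3\big)\le C .
$$
Let $\xi$ be a cutoff function for $B_1(x_0)$ supported in $B_2(x_0)$. Test the first equation with $\xi^6u$. The inequalities of Young and Ladyzhenskaya give
$$
\frac d{dt}\int\xi^6u^2\le C\|\Delta v\|^2_{L^2(B_2(x_0))}\int\xi^6u^2+C\int_{B_2(x_0)}(u^2+|\nabla v|^3).
$$
By the uniform Gronwall lemma, $u$ is bounded in the uniformly local space $L^2_{\rm ul}$. Since $au-bu^2\le C$, Duhamel's formula now bounds, in turn, $\nabla v$ in $L^q_{\rm ul}$ for all $q<\infty$, then $u$ in $L^q_{\rm ul}$ for all $q<\infty$, and then $u$ in $L^\infty$. At each step the bound is independent of the data for large $t$.
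\end{proof}

We remove the drift from the first equation by setting $f=ue^{-\chi v/2}$. Then
\begin{equation}\label{f}
f_t=\Delta f+(a+R)f,\qquad R=-bu-\frac\chi2(v_t+\Delta v)-\frac{\chi^2}{4}|\nabla v|^2 .
\end{equation}
For an $M$-bounded solution we have $f\le u\le Cf$, and $|a|+|R|+1\le C_0$ for some $C_0=C_0(M)$. Hence
\begin{equation}\label{crude}
f(\cdot,t)\ge e^{-C_0s}e^{s\Delta}f(\cdot,t-s).
\end{equation}
For $0<\delta\le\frac12$, let
$$
S_\delta=1+\frac2\lambda\log\frac1\delta .
$$

\begin{lem}\label{signal}
Let $0<\vartheta<1$ and $\vartheta\lambda_1<\lambda$. Suppose that $h_t=\Delta h-\lambda h+\mu g$ and $|h|,|g|,|\nabla g|\le M$ on $\R^N\times[t-S_\delta,t]$, and that at some point $x$,
$$
\big(e^{s\Delta}|g(\cdot,t-s)|\big)(x)\le Ee^{\lambda_1s}\quad\forall\,0<s\le S_\delta .
$$
Then $|h|+|\nabla h|+|\Delta h|\le C(\delta^2+E^\vartheta\log\frac1\delta)$ at $(x,t)$, with $C$ independent of $\delta$ and $E$.
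\end{lem}

\begin{proof}
We differentiate the formula
$$
h(t)=e^{S_\delta(\Delta-\lambda)}h(t-S_\delta)+\mu\int_0^{S_\delta}e^{s(\Delta-\lambda)}g(t-s)\,ds
$$
up to twice. The first term contributes $O(\delta^2)$. So does the integral over $s<\delta^4$, where the integrand is $O(s^{-1/2})$ by the bound on $\nabla g$. For larger $s$, H\"older's inequality for the Gaussian measure gives $|\nabla^je^{s\Delta}g|\le Cs^{-j/2}(e^{s\Delta}|g|)^\vartheta$, $j=0,1,2$. Integration in $s$ completes the proof.
\end{proof}

\begin{lem}\label{small}
There are $\theta\in(0,\frac12]$ and $C$, depending on $M$, such that if a solution is $M$-bounded on $[t-S_\delta,t]$ and $f(x,t)\le\delta$, then $v+|R|\le C\delta^\theta$ at $(x,t)$.
\end{lem}

\begin{proof}
By \eqref{crude}, Lemma \ref{signal} applies to $(g,h)=(u,v)$ with $E=C\delta$, $\lambda_1=C_0$ and $\vartheta$ small. Take $\theta=\vartheta/2$.
\end{proof}

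In particular, for every $\gamma>0$ there are $\ell_\gamma,t_\gamma>0$ such that
\begin{equation}\label{level}
|R(x,t)|\le\gamma\quad\text{if $f(x,t)\le\ell_\gamma$ and the solution is $M$-bounded on $[t-t_\gamma,t]$.}
\end{equation}

Next, let $B$ be a smooth periodic vector field and $\cP=\p_t-\Delta-B\cdot\nabla$. Let $m$ be the positive periodic solution of $\cP^*m=0$ with $\av m=1$, and put $c_B=-\av{mB}$. By the Fredholm alternative, for periodic $h$ the equation $\cP Y=h$ has a periodic solution if and only if $\av{mh}=0$. If $B=2\nabla\log U_k$, then $\cP(\nabla_k\log U_k)=0$, and averaging this identity against $m$ gives
\begin{equation}\label{drift}
c_B=\nabla\Lambda(k).
\end{equation}

\begin{lem}\label{corr}
There are periodic functions $Y_i,Y_{ij}$, an elliptic operator $\cA=\sum d_{ij}\p_{ij}$ with constant coefficients, and a function $\zeta\in C^\infty(\R^N)$ with the following properties.
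\begin{itemize}
\item[(1)] $\zeta(0)>0$, $\zeta$ is a negative constant outside a ball, and $\cA\zeta>0$ on $\{\zeta=0\}$.
\item[(2)] Let $0<\sigma\le1$, $|\nu|\le1$, $x_0\in\R^N$ and $y=\sigma(x-x_0-(c_B+\sigma \nu)t)$. Then the function
$$
Z^\sigma=\zeta(y)+\sigma\sum Y_i\,\p_i\zeta(y)+\sigma^2\sum Y_{ij}\,\p_{ij}\zeta(y)
$$
satisfies $\cP Z^\sigma=-\sigma^2(\cA\zeta+\nu\cdot\nabla\zeta)(y)+O(\sigma^3)$ uniformly.
\end{itemize}
\end{lem}

\begin{proof}
Solve $\cP Y_i=(c_B+B)_i$. Put $h_{ij}=\delta_{ij}+Y_i(c_B+B)_j+2\p_jY_i$ and $d_{ij}=\av{mh_{ij}}$, and solve $\cP Y_{ij}=h_{ij}-d_{ij}$. Then (2) follows by substitution. For $\xi\neq0$ and $Y=\sum\xi_iY_i$, the identity $\av{m\cP(Y^2)}=0$ gives $\sum d_{ij}\xi_i\xi_j=\av{m|\xi+\nabla Y|^2}>0$. For $\zeta$ we take $e^{-|y|^2}-e^{-r^2}$ with $r$ large, modified outside $B_{r+1}(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-kpp}}

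\begin{proof}[Proof of Theorem \ref{thm-kpp}]
(1) For $c\in E$, let $k$ minimize $\Lambda(k)-k\cdot c$. By \eqref{mean}, these minimizers exist and stay in a bounded set. Moreover $\nabla\Lambda(k)=c$, and $\Lambda(k)-k\cdot c\ge2\gamma$ for some $\gamma>0$ independent of $c\in E$. Apply Lemma \ref{corr} with $B=2\nabla\log U_k$, $\nu=0$ and $x_0=0$. For small $\sigma$ we have $\cP Z^\sigma<\gamma Z^\sigma$ wherever $Z^\sigma\ge0$. Indeed, $\cP Z^\sigma<0$ near $\{\zeta=0\}$, and on the rest of that set $Z^\sigma$ is bounded away from zero. Fix such a $\sigma$. Then $\underline f=\kappa e^{-k\cdot(x-ct)}\varphi_kZ^\sigma$ satisfies
$$
\underline f_t<\Delta\underline f+(a-\gamma)\underline f\quad\text{where }\underline f>0 .
$$
By \eqref{drift}, $x-ct$ is bounded on this set. Let $t_1=T_0+t_\gamma$, and take $\kappa>0$ so small that $\underline f\le\ell_\gamma$ everywhere and $\underline f<f$ at time $t_1$. By \eqref{f} and \eqref{level}, there is no first point of contact between $f$ and $\underline f$. Hence $u(ct,t)$ is bounded away from zero for $t\ge t_1$. All the objects used depend continuously on $k$, so the bound is uniform for $c\in E$.

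(2) By \eqref{w}, $w_t\le\Delta w+aw$. Thus $u\le w\le C_ke^{\Lambda(k)t-k\cdot x}$ for every $k$. If $\Lambda(0)<0$, take $k=0$. If $\Lambda(0)>0$, then $\cW(a)\ne\emptyset$, and so each $c\notin\overline{\cW(a)}$ satisfies $k\cdot c>\Lambda(k)$ for some $k$. For large $|c|$ one of the vectors $\pm e_j$ will do. By compactness, there are finitely many $k_i$ with $\inf_{c\in E}\max_i(k_i\cdot c-\Lambda(k_i))>0$, and the claim follows.
\end{proof}

\section{A criterion for speed-up}

The aim of this section is to show that the quadratic terms of \eqref{main} can be used in a subsolution argument, although the solution need not be small. We then prove Theorem \ref{thm-crit} and Corollary \ref{cor-static}.

\subsection{Preliminary lemmas}

Fix $M$, $K\ge1$, $0<\gamma\le\lambda/24$ and $0<q\le1$. The constants in this subsection depend on these numbers, but not on $\delta$ or $t_0$. We consider a solution which is $M$-bounded on $[0,t_0]$. The growth rate $a$ need not be periodic. We assume that the following smooth functions are given.
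\begin{itemize}
\item[(A1)] Functions $\underline a\le a+\gamma$ and $\Psi$ such that $\Psi_t=\Delta\Psi+\underline a\Psi$, $|\underline a|\le K$, $K^{-1}\le\Psi\le K$, and $e^{K\Delta}\underline a(\cdot,t)\ge-\lambda+3\gamma$ for all $t$.
\item[(A2)] Functions $a_0$ and $\varphi>0$ on $\R^N\times\R$ such that $\varphi_t=\Delta\varphi+a_0\varphi$ and $|a_0|,\varphi,|\nabla\varphi|\le K$.
\end{itemize}
Let $V$ be the bounded entire solution of $V_t=\Delta V-\lambda V+\mu\varphi$. Define $Q$ by \eqref{beta}, and let $\cP=\p_t-\Delta-2\nabla\log\varphi\cdot\nabla$. A smooth function $Z$ is called a \emph{$\delta$-barrier} if
\begin{equation}\label{barrier}
\begin{gathered}
|Z|\le K\delta,\qquad|\nabla Z|+|Z_t|\le K\delta^{3/2},\qquad|\cP Z|\le K\delta^2,\\
\cP Z\le QZ^2-2q\delta^2\quad\text{where }Z>0 .
\end{gathered}
\end{equation}

The first lemma improves \eqref{crude}: over long times, the population decays more slowly than the chemical.

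\begin{lem}\label{memory}
\begin{itemize}
\item[(1)] If $t_\gamma\le t-s\le t\le t_0$, then $e^{s\Delta}u(\cdot,t-s)\le Ce^{(\lambda-\gamma)s}u(\cdot,t)$.
\item[(2)] For every $\kappa>0$ there is $\kappa'>0$ with the following property. For any $r,T>0$ there is $r_0$ such that, if $u(\cdot,0)\ge\kappa$ on $B_{r_0}(x_0)$, then $f\ge\kappa'e^{-2\gamma t}$ on $B_r(x_0)\times[0,\min\{T,t_0\}]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F=\min\{f,\ell_\gamma\Psi/K\}$, so that $F\le u\le CF$. By \eqref{f} and \eqref{level}, $F$ is a generalized supersolution of $F_t=\Delta F+(\underline a-2\gamma)F$ for $t\ge t_\gamma$. Hence
\begin{equation}\label{F}
F(t)\ge e^{-2\gamma s}\,\Gamma(t,t-s)F(t-s),
\end{equation}
where $\Gamma$ is the evolution operator of $\p_t-\Delta-\underline a$.

By the Feynman-Kac formula and Jensen's inequality, the kernel of $\Gamma(t,t-s)$ is at least the heat kernel times $\exp(\mathbb E\int\underline a)$, where $\underline a$ is integrated along a Brownian bridge. After a time $s'$, the law of the bridge is a translate of the heat kernel at time $s'(s-s')/s$. This time is at least $K$ if $2K\le s'\le s-2K$. Therefore (A1) gives
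$$
\Gamma(t,t-s)\ge C^{-1}e^{-(\lambda-3\gamma)s}e^{s\Delta},
$$
and (1) follows.

For (2), let $r_0\ge1$. By \eqref{crude}, $F\ge\kappa''\Psi$ on $B_{r_0/2}(x_0)\times[0,t_\gamma]$, where $\kappa''>0$ does not depend on $r_0$. We use \eqref{F} from time $t_\gamma$ on. Since $\Gamma(t,t-s)\le e^{Ks}e^{s\Delta}$, the exterior of $B_{r_0/2}(x_0)$ contributes less than one half of $\Gamma(t,t_\gamma)\Psi(t_\gamma)=\Psi(t)$ on $B_r(x_0)$, provided $t\le T$ and $r_0$ is large. This proves (2).
\end{proof}

The next lemma is the key step. It shows that at a point of contact, the nonlocal term $R$ is determined to leading order by the barrier.

\begin{lem}\label{touch}
There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Suppose that $a\ge a_0-q\delta/K$, $t_0\ge3S_\delta$, and $Z$ is a $\delta$-barrier. If $f\ge\varphi Z$ on $\R^N\times[t_0-S_\delta,t_0]$, then $f>\varphi Z$ at time $t_0$.
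\end{lem}

\begin{proof}
Suppose that $D=f-\varphi Z$ vanishes at $(x_0,t_0)$. Let
$$
z_0=Z(x_0,t_0)\in(0,K\delta],\qquad g=u-z_0\varphi,\qquad h=v-z_0V .
$$
At each point of $\R^N\times[t_0-S_\delta,t_0]$, either $f\le2K^2\delta$, in which case Lemma \ref{small} applies, or $f\le2D$. In both cases,
\begin{equation}\label{dich}
(v+|R|+\delta)f\le C(D+\delta^{1+\theta}).
\end{equation}
By \eqref{f},
\begin{equation}\label{D}
D_t-\Delta D=a_0D+(a-a_0+R)f-\varphi\cP Z .
\end{equation}
Hence $D_t-\Delta D\ge-C_1D-C\delta^{1+\theta}$ for some $C_1\ge\gamma$. Since $D(x_0,t_0)=0$, Duhamel's formula gives
$$
\big(e^{s\Delta}D(\cdot,t_0-s)\big)(x_0)\le Ce^{C_1s}\delta^{1+\theta}\quad\forall\,0<s\le S_\delta .
$$
Write $g=(u-f)+D+\varphi(Z-z_0)$, and note that $0\le u-f\le Cvf$. By \eqref{dich} and the bound on the derivatives of $Z$,
$$
J(s):=\big(e^{s\Delta}|g(\cdot,t_0-s)|\big)(x_0)\le Ce^{C_1s}\delta^{1+\theta}.
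$$
Since $u(x_0,t_0)\le C\delta$, Lemma \ref{memory} (1) also gives $J(s)\le Ce^{(\lambda-\gamma)s}\delta$. The geometric mean of these two bounds, with weight $\gamma/C_1$ on the first, yields
$$
J(s)\le Ce^{\lambda s}\delta^{1+\theta\gamma/C_1}.
$$
Apply Lemma \ref{signal} with $\vartheta$ close to $1$, and use \eqref{dich} at $(x_0,t_0)$. We find $\theta'\in(0,1)$ such that $|g|+|h|+|\nabla h|+|\Delta h|\le C\delta^{1+\theta'}$ at $(x_0,t_0)$. In particular $|\nabla v|\le C\delta$ there, and so
$$
|R-z_0Q|=\Big|bg+\frac\chi2(h_t+\Delta h)+\frac{\chi^2}4|\nabla v|^2\Big|\le C\delta^{1+\theta'}\quad\text{at }(x_0,t_0).
$$
At this point $D_t-\Delta D\le0$. Hence \eqref{D} and \eqref{barrier} give
$$
0\ge(a-a_0+R)z_0-\cP Z\ge-q\delta^2-C\delta^{2+\theta'}+2q\delta^2,
$$
which is false for small $\delta$.
\end{proof}

\begin{prop}\label{ignite}
For every $\kappa>0$ there is $\delta_1>0$, and for any $0<\delta\le\delta_1$ and $r>0$ there is $r_0$, such that the following holds. Suppose that $a\ge a_0-q\delta/K$, and that $Z$ is a $\delta$-barrier with $Z\le0$ for $|x-x_0|\ge r+Kt$. If $u(\cdot,0)\ge\kappa$ on $B_{r_0}(x_0)$, then $f>\varphi Z$ on $\R^N\times[0,t_0]$.
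\end{prop}

\begin{proof}
Since $\gamma\le\lambda/24$, for $t\le3S_\delta$ we have $\kappa'e^{-2\gamma t}\ge\kappa'e^{-6\gamma}\delta^{1/2}$. This exceeds $K^2\delta$ when $\delta$ is small. By Lemma \ref{memory} (2), $f>\varphi Z$ up to time $3S_\delta$ if $r_0$ is large. Lemma \ref{touch} rules out a first point of contact at a later time.
\end{proof}

\begin{lem}\label{bump}
Let $a_0$ be a critical habitat with $\beta>0$, and let $\varphi$ be its periodic solution. There are $K$, $q$, $\nu_0>0$ and a periodic function $Y_0$ such that the following hold for all small $\delta$.
\begin{itemize}
\item[(1)] $\delta+\delta^2Y_0$ is a $\delta$-barrier.
\item[(2)] If $|c-c_*|\le\nu_0\sqrt\delta$ and $x_0\in\R^N$, there is a $\delta$-barrier $Z$ such that $Z(x_0+ct,t)\ge\delta$ for all $t$, and $Z$ is a negative constant for $|x-x_0-ct|\ge K\delta^{-1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
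For $B=2\nabla\log\varphi$ we have $m=\varphi\psi$ and $c_B=c_*$. So $\cP Y_0=Q-\beta$ has a periodic solution, and (1) holds if $2q<\beta$.

Let $\zeta$ and $Z^\sigma$ be as in Lemma \ref{corr}, with $\sigma=\sqrt\delta$ and $c=c_*+\sigma\nu$. Fix $n$ so large that $n\zeta(0)\ge2$ and $\cA\zeta+n\beta\zeta^2>0$ on $\{\zeta\ge0\}$. Let $\zeta_1\in C_c^\infty(\R^N)$ agree with $\zeta^2$ near this set, and put
$$
Z=n\delta Z^\sigma+n^2\delta^2Y_0\,\zeta_1(y).
$$
Where $Z>0$, the point $y$ is close to $\{\zeta\ge0\}$, and
$$
QZ^2-\cP Z=n\delta^2\big(\cA\zeta+\nu\cdot\nabla\zeta+n\beta\zeta^2\big)(y)+O(\delta^{5/2}).
$$
This gives the last condition in \eqref{barrier} for small $\nu_0$ and $q$. The other assertions are clear.
\end{proof}

\subsection{Proof of Theorem \ref{thm-crit}}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Choose $M$ by Lemma \ref{bounds}, uniformly for $|\ep|\le1$. As $K\to\infty$, $e^{K\Delta}a_0$ converges uniformly to the spatial average of $a_0$. Hence (A1) and (A2) hold with $\underline a=a_0$ and $\Psi=\varphi$, if $K$ is large, $\gamma$ is small and $|\ep|\le\gamma$.

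(1) We have $\Lambda(k;a)\le\ep+k\cdot c_*+C|k|^2$ for $|k|\le1$. Taking $|k|=\sqrt\ep$, we get the inclusion for $\cW(a)$.

Let $Z_\delta=\delta+\delta^2Y_0$. Decrease $\delta_0$ so that for $\delta\le\delta_0$ these functions are barriers, increase with $\delta$, and exceed $\delta/2$. We claim that every solution which is $M$-bounded on $\R$ and has $\inf u>0$ satisfies
\begin{equation}\label{entire}
f\ge\varphi Z_{\delta_0}.
\end{equation}
Otherwise there is a largest $\delta\in(0,\delta_0)$ with $f\ge\varphi Z_\delta$, and then $\inf(f-\varphi Z_\delta)=0$. Translating by periods and passing to a limit, we may assume that this infimum is attained. This contradicts Lemma \ref{touch}.

Let $\kappa=\frac14\delta_0\min\varphi$. Fix a small $\delta\le\delta_1(\kappa)$, and let $\ep_0=\min\{\gamma,q\delta/K\}$. Let $r_0$ be given by Proposition \ref{ignite} with $r=K\delta^{-1/2}$. None of these numbers depends on $\ep$.

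Consider a nontrivial solution. Since $c_*\in\cW(a)$, Theorem \ref{thm-kpp} (1) shows that every limit of its translates by periods along the line $x=c_*t$, as $t\to\infty$, has positive infimum. Such limits therefore satisfy \eqref{entire}. Hence $u(\cdot,t_1)\ge\kappa$ on $B_{r_0}(c_*t_1)$ for some $t_1\ge T_0$. By Proposition \ref{ignite} and Lemma \ref{bump} (2),
$$
u(x,t)\ge\delta\min\varphi\quad\text{for }|x-c_*t|\le\nu_0\sqrt\delta\,(t-t_1).
$$
This implies \eqref{cone} with $c_0=\nu_0\sqrt\delta/2$.

(2) Take $v_0=0$ and a compactly supported $u_0$ with $0\le u_0\le1$ and $u_0=1$ on $B_n(0)$. The time $T_0$ does not depend on $n$ or $\ep$. As $n\to\infty$ and $\ep\to0$, compactness and uniqueness show that $u(\cdot,T_0)$ converges locally uniformly to $u^*(\cdot,T_0)$. Here $(u^*,v^*)$ is the solution with $a=a_0$ and data $(1,0)$, so $u^*(\cdot,T_0)$ is positive and periodic. Let $2\kappa$ be its minimum, and choose $\delta$ and $r_0$ for this $\kappa$ as above. For $n$ large and $|\ep|$ small, $u(\cdot,T_0)\ge\kappa$ on $B_{r_0}(0)$. We conclude as in (1), after decreasing $\ep_0$ and $c_0$.
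\end{proof}

\subsection{Proof of Corollary \ref{cor-static}}

\begin{proof}[Proof of Corollary \ref{cor-static}]
Here $\varphi=\varphi(x)$ is nonconstant and $\psi$ is a multiple of $\varphi$. By \eqref{drift}, $c_*=0$. Since $-\Delta V=\mu\varphi-\lambda V$,
$$
\beta=\frac{\av{\varphi^3}}{\av{\varphi^2}}\Big(\frac{\chi\mu}2(1-\omega)-b\Big).
$$
The operator $\lambda(\lambda-\Delta)^{-1}$ is convolution with a positive probability density. So $0<\omega<1$, by H\"older's inequality and the strict form of Jensen's inequality.

It remains to show that $\omega$ can be arbitrarily small. Let $\rho\in C_c^\infty(-1,1)$ be nonnegative, with a unique and nondegenerate maximum $\rho(0)=1$. For large $H$, let $g$ be the extension of $H\rho(x_1)$ with period $H^3$, and put $\varphi=e^g$ and $a_0=-\Delta\varphi/\varphi$. Then $\av{a_0}=-\av{g'^2}=O(1/H)$. For $j=1,2,3$, the integral of $\varphi^j$ over a period is of exact order $e^{jH}H^{-1/2}$. In particular $(\lambda-\Delta)^{-1}\varphi\le Ce^HH^{-1/2}$, and so $\omega=O(H^{-1/2})$.
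\end{proof}

\section{Habitats with fast spreading}

The habitats in Theorems \ref{thm-sharp} and \ref{thm-pos} contain moving structures. A population without chemotaxis declines when it travels with such a structure, whereas a chemotactic population can follow it indefinitely.

\subsection{Preliminary lemmas}

The first lemma is where the condition $A>2\lambda$ enters.

\begin{lem}\label{river}
Let $A>2\lambda$. For every sufficiently large $p$ there is a smooth periodic function $g$ on $\R$ with the following properties.
\begin{itemize}
\item[(1)] $\av{g'^2}<\lambda$, and $\rho pg'-\rho^2g'^2-\rho g''>-A$ for every constant $\rho\in[0,1]$.
\item[(2)] The habitat $a_0=(pg'-g'^2-g'')(x_1+pt)$ is critical, with $\varphi=e^{g(x_1+pt)}$. Moreover $\beta>0$, and $c_*=-ce_1$ for some $c\ge p/2$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $A'\in(2\lambda,A)$, and define $\alpha,\nu>0$ by $\alpha^2+p\alpha=A'$ and $\nu^2+p\nu=\lambda$. As $p\to\infty$, we have $\nu/\alpha\to\lambda/A'<\frac12$ and $\nu/p\to0$. So for large $p$,
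\begin{equation}\label{gain}
\sigma:=1-\frac{2\nu}\alpha-\frac\nu p>0 .
\end{equation}
Fix $L\ge1/p$ with $2\alpha+\frac32p<\lambda L$. For a large parameter $H$, let $g_0$ be the continuous, piecewise linear, periodic function with $g_0(0)=0$ whose period consists of the following four pieces, in this order.
$$
\begin{array}{c|cccc}
\text{piece}&1&2&3&4\\ \hline
\text{length}&2H/\alpha&H/p&LH&2H/p\\
\text{slope}&-\alpha&p&0&p/2\\
\text{final value}&-2H&-H&-H&0
\end{array}
$$
Let $g$ be the convolution of $g_0$ with a smooth compactly supported probability density. We take this density independent of $H$, and so wide that $|g''|<A-A'$. Below, $C$ does not depend on $H$. We have $|g-g_0|\le C$, $-\alpha\le g'\le p$, and $\av{g'^2}\le\av{g_0'^2}<\lambda$. Since $ps-s^2\ge-A'$ for $s\in[-\alpha,p]$, (1) holds.

Write $y=x_1+pt$. The function $\varphi=e^{g(y)}$ solves $\varphi_t=\Delta\varphi+a_0\varphi$, so $a_0$ is critical. The periodic function
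$$
m(y)=\int_0^\infty e^{2g(y)-2g(y-s)-ps}\,ds
$$
satisfies $m'+pm-2g'm=1$, and hence $\cP^*m=0$. Therefore $\varphi\psi=m/\av m$, and \eqref{drift} gives
\begin{equation}\label{cstar}
c_*=-\big(p-1/\av m\big)e_1 .
\end{equation}
Solving $pV'=V''-\lambda V+\mu\varphi$, we find
$$
V=\frac{\mu(I_-+I_+)}{p+2\nu},\qquad I_-=\int_0^\infty e^{-\nu s}\varphi(y-s)\,ds,\qquad I_+=\int_0^\infty e^{-(p+\nu)s}\varphi(y+s)\,ds,
$$
and therefore
$$
-(V_t+\Delta V)=\mu\varphi+\frac\mu{p+2\nu}\Big(\nu(p-\nu)I_--(p+\nu)(2p+\nu)I_+\Big).
$$
Here $p>\nu$ by \eqref{gain}, and $I_+\le\varphi/\nu$ because $g'\le p$. Thus
\begin{equation}\label{Qlow}
Q\ge C^{-1}I_--C\varphi .
\end{equation}

To estimate $m$, let
$$
E(y,s)=2g_0(y)-2g_0(y-s)-ps=\int_{y-s}^y(2g_0'-p).
$$
The integrand is positive only on piece 2. Its integral is $H$ over piece 2, and at most $-H$ over piece 3. Hence $E\le H$ always, and $E\le0$ if $y$ lies in piece 1 or 4. As $g_0\le0$ everywhere and $g_0\le-H$ on pieces 2 and 3, we get $E(y,s)+g_0(y)\le\min\{0,4H-ps\}$. It follows that $m\varphi\le CH$.

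On the other hand, at the end $y_*=2H/\alpha+H/p$ of piece 2 we have $E(y_*,H/p)=H$. Since $E$ is Lipschitz continuous and $\varphi\ge C^{-1}$ on $[-1,1]$,
$$
m\ge C^{-1}e^H\quad\text{and}\quad I_-\ge C^{-1}e^{-\nu y_*}\quad\text{on }[y_*-1,y_*+1].
$$
Note that $H-\nu y_*=\sigma H$. By \eqref{Qlow}, the integral of $mQ$ over a period is at least $C^{-1}e^{\sigma H}-CH^2$. So $\beta>0$ for large $H$. Finally $\av m\to\infty$ as $H\to\infty$, and \eqref{cstar} completes the proof.
\end{proof}

The second lemma turns transport in one direction into spreading in all directions. Given $M_0\ge1$, let $M$ be the constant of Lemma \ref{bounds} for growth rates with $\|a\|_{C^1}\le10M_0$. With $C_0$ and $\ell_\gamma$ as in \eqref{crude} and \eqref{level}, put
\begin{equation}\label{kappa}
\kappa=e^{-C_0}\ell_{1/4}.
\end{equation}

\begin{lem}\label{relay}
Let $0<\eta\le1$ and $c,r_0,\kappa_1,C_2>0$. Suppose that for every large $T$ there is a smooth function $a_T(x,t)$, with period $cT$ in each $x_i$ and $\|a_T\|_{C^1}\le M_0$, which has the following properties.
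\begin{itemize}
\item[(a)] If a solution with growth rate $a_T$ is $M$-bounded on $[0,T]$ and $u(\cdot,0)\ge\kappa$ on $B_{r_0}(0)$, then $u(-cTe_1,T)\ge\kappa_1$.
\item[(b)] $a_T\ge\eta$ wherever ${\rm dist}(x_1+ct,cT\Z)\ge r_0$.
\item[(c)] For each $k$ with $|k|=\sqrt\eta$, the equation $U_t=\Delta U+a_TU$ has a supersolution $e^{3\eta t-k\cdot x}\Phi_k(x,t)$ with $C_2^{-1}\le\Phi_k\le C_2$.
\end{itemize}
Then for some large $T$ there is a habitat $a\ge\min\{1,\inf a_T\}$ such that $0\in\cW(a)\subset B_{4\sqrt\eta}(0)$ and every nontrivial solution satisfies \eqref{fast} with $c_2=c/(4N)$.
\end{lem}

\begin{proof}
Divide the time axis into seasons of length $T+T_1$, where $T_1>2$ and then $T>T_1$ will be chosen below. Within a season, we measure $t$ from its start. Put $a(x,t)=a_T(Ox,t)$ for $0\le t\le T$, where $O$ is a signed permutation matrix, and $a=1$ for $T+1\le t\le T+T_1-1$. In the two remaining unit intervals, interpolate by smooth convex combinations. The matrices $O$ repeat in cycles of $2N$ seasons, during which the direction $-O^{-1}e_1$ runs through $\pm e_1,\dots,\pm e_N$. Then $a$ is a habitat with $\|a\|_{C^1}\le10M_0$.

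\emph{The Fisher-KPP spreading set.} Let $|k|=\sqrt\eta$. By (c), in one season $\sup_xe^{k\cdot x}U_k$ grows at most by the factor $C_2^2e^{3\eta T+C_0T_1}$. So $\Lambda(k)\le4\eta$ if $T$ is large in terms of $T_1$, and then $\cW(a)\subset B_{4\sqrt\eta}(0)$. By (b), $\av a>0$ for large $T$. Hence $0\in\cW(a)$ by \eqref{mean}.

\emph{The chemotaxis model.} Consider a nontrivial solution after time $T_0+t_{\eta/4}+t_{1/4}$. Let $B_r(0)$ be the ball whose principal Dirichlet eigenvalue is $\eta/4$, and let $\phi$ be the eigenfunction with $\max\phi=\phi(0)=1$. Put
$$
h(x,t)=\inf_{|y|<r}\frac{f(x+y,t)}{\phi(y)},\qquad\text{so that}\quad 0<h\le u .
$$
We compare $f$ with multiples of $\phi$, using \eqref{f} and \eqref{level}. For $t'\ge t$, we always have
\begin{equation}\label{h1}
h(x,t')\ge e^{-C_0(t'-t)}h(x,t).
\end{equation}
If $\alpha\in\{\eta,1\}$ and $a\ge\alpha$ on $B_r(x)\times[t,t']$, then also
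\begin{equation}\label{h2}
h(x,t')\ge\min\{\ell_{\alpha/4},\ e^{\alpha(t'-t)/2}h(x,t)\}.
\end{equation}
Let $x$ be a point of the lattice $cT\Z^N$. By (b), $a\ge\eta$ on $B_r(x)\times[T_2,T-T_2]$, where $T_2=1+(r_0+r)/c$. Hence, with $\kappa_2>0$ independent of $T$ and $T_1$,
\begin{equation}\label{h3}
h(x,T)\ge\kappa_2\min\{1,\ e^{\eta T/2}h(x,1)\}.
\end{equation}

Call $x$ \emph{occupied} in a season if $u\ge\kappa$ on $B_{r_0}(x)$ at its start. Suppose that $u(x,T)\ge\min\{\kappa_1,\kappa_2\}$. By the bound on $\nabla u$ and \eqref{crude}, $h(\cdot,T+1)\ge\kappa_3$ on $B_{r_0}(x)$, with $\kappa_3>0$ independent of $T$ and $T_1$. Fix $T_1$ so that $e^{(T_1-2)/2}\kappa_3\ge\ell_{1/4}$. By \eqref{h2}, \eqref{h1} and \eqref{kappa}, $x$ is then occupied in the next season.

If $x$ is occupied, then $h(x,1)$ is bounded below by \eqref{crude}, and \eqref{h3} gives $h(x,T)\ge\kappa_2$ for large $T$. Together with (a), this shows that both $x$ and $x-cTO^{-1}e_1$ are occupied in the next season. Moreover, for large $T$, \eqref{h3} and \eqref{h1} show that either $h(0,T)\ge\kappa_2$, or $h(0,1)$ at least doubles from this season to the next. As $h$ is bounded, the origin is eventually occupied. After $n$ further cycles, all lattice points with $\max_i|x_i|\le ncT$ are occupied. A cycle lasts less than $4NT$, and \eqref{crude} gives a uniform lower bound between lattice points and within seasons. This proves \eqref{fast}.
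\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The habitat $a_0$ of Lemma \ref{river} has spatial average $-\av{g'^2}>-\lambda$, and $\min a_0>-A$. So (2) follows from Theorem \ref{thm-crit} (2), with $a=a_0+\ep$ and $\ep<0$ small.

To prove (1), take $p\ge8Nc_2$ in Lemma \ref{river}, so that $c\ge4Nc_2$. We confine $a_0$ to slabs which move with velocity $c_*=-ce_1$. Let $\rho\in C_c^\infty(-2,2)$ satisfy $0\le\rho\le1$ and $\rho=1$ on $[-1,1]$. Write $\xi=x_1+ct$. For $W\ge1$, $cT>8W$ and $0<\ep,\eta\le1$, define for $|\xi|\le cT/2$
\begin{gather*}
G=\rho(\xi/W)\,g(x_1+pt),\qquad a_G=G_t-\Delta G-|\nabla G|^2,\\
a_T=a_G+\eta-(\eta+\ep)\,\rho\big(\xi/(2W)\big),
\end{gather*}
and extend these functions with period $cT$ in $x_1$. They and their derivatives are bounded independently of $W,T,\ep,\eta$. This fixes $M_0$, $M$ and $\kappa$. Note that $e^G$ solves $U_t=\Delta U+a_GU$, that $a_T\ge a_G-\ep$, and that
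\begin{equation}\label{aG}
a_G=\rho pg'-\rho^2g'^2-\rho g''+O(1/W),\qquad\rho=\rho(\xi/W).
\end{equation}
By Lemma \ref{river} (1), $a_T\ge-A$ if $W$ is large and $\ep$ is small. Freezing $\rho$ in \eqref{aG}, we also obtain
$$
e^{K\Delta}a_G\ge-\av{g'^2}-o(1)-C\sqrt K/W,
$$
where $o(1)\to0$ as $K\to\infty$. Hence we can fix $K$ and $\gamma$ such that, for all large $W$ and all $\ep\le\gamma$, (A1) and (A2) hold for $a=a_T$, with $(a_G,e^G)$ in the roles of both $(\underline a,\Psi)$ and $(a_0,\varphi)$. We take $K\ge c$ so large that Lemma \ref{bump} holds for the habitat of Lemma \ref{river}, and we let $q$ be one half of the constant in Lemma \ref{bump}.

Fix a small $\delta\le\delta_1(\kappa)$, and let $\ep=q\delta/K$. Let $Z$ be the barrier of Lemma \ref{bump} (2) along the line $x=c_*t$. It is a negative constant for $|\xi|\ge K\delta^{-1/2}$. The function $e^G-e^{g(x_1+pt)}$ is bounded and vanishes for $|\xi|\le W$. By Duhamel's formula, the functions $Q$ associated with $e^G$ and with $e^{g(x_1+pt)}$ differ by $o(1)$ on $|\xi|\le K\delta^{-1/2}$ as $W\to\infty$, uniformly in $T$. We may therefore fix $W$ so large that $Z$ is a $\delta$-barrier for $(a_G,e^G)$. Proposition \ref{ignite} now gives property (a) of Lemma \ref{relay}. Property (b) holds once $r_0\ge4W$.

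Finally, choose $\eta$ so small that $4\sqrt\eta\le c_1$ and $2\sqrt\eta\,\|\nabla G\|_\infty\le\ep$. For $|k|=\sqrt\eta$, the function $U=e^{3\eta t-k\cdot x+G}$ satisfies
$$
\frac{U_t-\Delta U}{U}=a_G+2\eta+2k\cdot\nabla G\ge a_T,
$$
because $a_T=a_G-\ep$ on the support of $G$, and $a_T\le a_G+\eta$ everywhere. This is property (c), and Lemma \ref{relay} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-pos}}

\begin{proof}[Proof of Theorem \ref{thm-pos}]
A parabolic change of scale multiplies $a,b,\lambda,\mu$ by a common factor and preserves $\chi\mu/b$. So it suffices to treat one value of $\lambda$, which we choose in Step 1.

\emph{Step 1. A moving patch.} Write $y=x+2te_1$. Let $\varrho$ be a smooth compactly supported probability density on $\R^2$, and put
$$
\phi=(1-\Delta)^{-1}\varrho,\qquad a_0=\varrho(y)/\phi(y)\ge0,\qquad\varphi=e^{y_1}\phi(y).
$$
Then $\varphi_t=\Delta\varphi+a_0\varphi$, and $\cP Y=-\phi^{-2}\nabla\cdot(\phi^2\nabla Y)$ for functions $Y(y)$. The kernel of $(1-\Delta)^{-1}$ is the Bessel function $\frac1{2\pi}K_0(|y|)$. Hence, as $|y|\to\infty$, $\varphi$ and its derivatives are $O(|y|^{-1/2})$, and $\nabla\log\phi+y/|y|\to0$. In particular (A2) holds, and $Q=Q(y)$ tends to zero at infinity.

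As $\lambda\to\infty$, $\lambda V/\mu\to\varphi$ in $C^2$. Integrating by parts, we get
$$
J:=-\frac\lambda{2\mu}\int\phi^2(V_t+\Delta V)\,dy\ \longrightarrow\ -\frac12\int\phi^2(2\p_1\varphi+\Delta\varphi)\,dy=\int\varphi\,(|\nabla\phi|^2-\phi^2)\,dy .
$$
When $\varrho$ concentrates at the origin, $\int\varphi|\nabla\phi|^2\to\infty$ by Fatou's lemma, while $\int\varphi\phi^2$ stays bounded. So we can fix $\varrho$, and then $\lambda$, such that $J>0$. Let $K_*=\lambda J^{-1}\int\phi^2\varphi$. This is an absolute constant, and $\chi\mu>K_*b$ means that $\int\phi^2Q>0$.

\emph{Step 2. A barrier.} Let $d(y)=\sqrt{1+|y|^2}$. The function $\cP d$ is bounded and tends to $2$ at infinity. For small $\sigma>0$, the function $Q_1=Q+\sigma\cP d$ thus satisfies $\int\phi^2Q_1>0$ and has a positive limit at infinity. Let $0\le\rho\le1$ be a cutoff function equal to $1$ on a large ball, and put
$$
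\beta_1=\frac{\int\phi^2\rho Q_1}{\int\phi^2\rho}>0,\qquad h=\rho(Q_1-\beta_1).
$$
Then $\int\phi^2h=0$, and $Q_1-h=(1-\rho)Q_1+\rho\beta_1\ge4q$ for some $q\in(0,1]$.

Zero is a simple isolated eigenvalue of $1-\Delta-a_0$ in $L^2(\R^2)$, with eigenfunction $\phi$. So the equation $(1-\Delta-a_0)(\phi Y_1)=\phi h$, that is, $\cP Y_1=h$, has a solution with $\phi Y_1\in L^2$. Since $(1-\Delta)(\phi Y_1)$ is smooth and compactly supported, $Y_1$ and $\nabla Y_1$ are bounded. Hence $Y=Y_1-\sigma d$ tends to $-\infty$ at infinity, $\nabla Y$ and $\cP Y$ are bounded, and $\cP Y\le Q-4q$.

Let $\tau$ be a smooth function on $\R$ which equals $s$ for $s\ge0$, is negative for $s<0$, and is constant for $s\le-1$. Put $Z=\delta\,\tau(1+\delta Y)$. The first line of \eqref{barrier} holds for large $K$. Where $Z>0$,
$$
QZ^2-\cP Z\ge\delta^2\Big(4q+Q\big((1+\delta Y)^2-1\big)\Big).
$$
Because $Q$ vanishes at infinity, the second term in the bracket tends to zero uniformly on this set as $\delta\to0$. So $Z$ is a $\delta$-barrier for small $\delta$. It is positive at $y=0$ and negative for large $|y|$.

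\emph{Step 3. The habitat.} For $0<\ep,\eta\le1$, let
$$
a_T=\eta+(1-\ep)\sum_{j\in2T\Z^2}a_0(y-j)>0 .
$$
For large $T$ these functions are bounded in $C^1$, which fixes $M_0$, $M$ and $\kappa$. Condition (A1) holds with $\underline a=0$ and $\Psi=1$. Fix a small $\delta\le\delta_1(\kappa)$, and then $\ep$ with $\ep\|a_0\|_\infty\le q\delta/K$. Proposition \ref{ignite} gives property (a) of Lemma \ref{relay} with $c=2$. Property (b) is clear.

For (c), let $|k|=\sqrt\eta$, $n=e_1+k$ and $\mathcal L=\eta+2n\cdot\nabla-\Delta$. The function $e^{3\eta t-k\cdot x}\Phi(y)$ is a supersolution if
\begin{equation}\label{Phi}
\mathcal L\Phi\ge(1-\ep)\sum_ja_0(y-j)\,\Phi .
\end{equation}
The kernel of $\mathcal L^{-1}$ is $\frac1{2\pi}e^{n\cdot y}K_0(\sqrt{\eta+|n|^2}\,|y|)$. So $\Xi=\mathcal L^{-1}(a_0\varphi)$ is positive and decays exponentially. Moreover $\Xi\to\varphi$ locally uniformly as $\eta\to0$, uniformly in $k$. Fix $\eta$ so small that $4\sqrt\eta\le c_1$, and that $(1-\ep)\Xi\le(1-\frac\ep2)\varphi$ on the support of $a_0$. Then
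$$
\Phi=\sigma_1+\sum_{j\in2T\Z^2}\Xi(y-j)
$$
satisfies \eqref{Phi} for a small constant $\sigma_1>0$ and all large $T$, and it is bounded uniformly in $T$ and $k$. This is property (c). Lemma \ref{relay} gives the theorem, with $c_2=\frac14$ for our value of $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BHN} H. Berestycki, F. Hamel and G. Nadin, Asymptotic spreading in heterogeneous diffusive excitable media, \emph{J. Funct. Anal.} 255 (2008).

\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020).

\bibitem{CC} R. S. Cantrell and C. Cosner, Conditional persistence in logistic models via nonlinear diffusion, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 132 (2002).

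\bibitem{GHT} Q. Griette, C. Henderson and O. Turanova, Speed-up of traveling waves by negative chemotaxis, \emph{J. Funct. Anal.} 285 (2023).

\bibitem{He} C. Henderson, Slow and fast minimal speed traveling waves of the FKPP equation with chemotaxis, \emph{J. Math. Pures Appl.} 167 (2022).

\bibitem{HR} C. Henderson and M. Rezek, Traveling waves for the Keller-Segel-FKPP equation with strong chemotaxis, \emph{J. Differential Equations} 379 (2024).

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970).

\bibitem{Na} G. Nadin, The principal eigenvalue of a space-time periodic parabolic operator, \emph{Ann. Mat. Pura Appl.} 188 (2009).

\bibitem{NPR} G. Nadin, B. Perthame and L. Ryzhik, Traveling waves for the Keller-Segel system with Fisher birth terms, \emph{Interfaces Free Bound.} 10 (2008).

\bibitem{OTYM} K. Osaki, T. Tsujikawa, A. Yagi and M. Mimura, Exponential attractor for a chemotaxis-growth system of equations, \emph{Nonlinear Anal.} 51 (2002).

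\bibitem{SS} R. B. Salako and W. Shen, Parabolic-elliptic chemotaxis model with space-time dependent logistic sources on $\R^N$. I. Persistence and asymptotic spreading, \emph{Math. Models Methods Appl. Sci.} 28 (2018).

\bibitem{SSX} R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?, \emph{J. Math. Biol.} 79 (2019).

\bibitem{Sh} W. Shen, Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source, arXiv:2605.04401.

\bibitem{SX2} W. Shen and S. Xue, Persistence and spreading speeds of parabolic-elliptic Keller-Segel models in shifting environments, \emph{J. Differential Equations} 269 (2020).

\bibitem{SX} W. Shen and S. Xue, Spreading speeds of a parabolic-parabolic chemotaxis model with logistic source on $\R^N$, arXiv:2107.01551.

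\bibitem{Vo} H.-H. Vo, Time-periodic chemotaxis in shifting environments: propagation and planar forced waves in $\R^N$, arXiv:2610.36627.

\bibitem{We} H. F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, \emph{J. Math. Biol.} 45 (2002).

\bibitem{Wi} M. Winkler, Boundedness in the higher-dimensional parabolic-parabolic chemotaxis system with logistic source, \emph{Comm. Partial Differential Equations} 35 (2010).

\bibitem{XZ} S. Xue and X.-Q. Zhao, Propagation dynamics of a parabolic-elliptic chemotaxis model in a time-periodic shifting environment, arXiv:2610.34753.

\end{thebibliography}

\end{document}
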